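\documentclass[12pt]{iopart}

\usepackage{iopams}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\SC}{\mathcal{S}_{\mathbb{C}}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\def\keywords#1{\vspace{10pt}
     \begin{indented}
     \item[]\rm Keywords: #1\par
     \end{indented}}

\begin{document}

\title{The tomographic representation of quantum fields in a single reference frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tomographic representation of a scalar quantum field is constructed from one fixed reference frame in phase space. We exhibit a locally integrable function $\theta$ such that the joint distribution of the commuting quadratures $\theta(x)\hat{\varphi}(x)+\hat{\varpi}(x)$ determines the state, through an explicit inversion formula, within a class containing all states of finite energy and the thermal states. For finitely many degrees of freedom, no finite set of frames has this property. In addition, we obtain a necessary and sufficient condition for a lacunary frame to determine the state, and we prove that finitely many smooth frames never determine all states of finite energy. Finally, the tomographic star product is shown to close on the symbols of a single frame, and its integral representation is derived.
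\end{abstract}

\keywords{Deformation quantization, star product, tomographic representation, informational completeness}
\ams{81S30, 81P18, 81T05, 53D55}

\section{Introduction}

The phase space formulation of quantum theory, which goes back to Weyl \cite{Weyl}, Wigner \cite{Wigner}, Groenewold \cite{Groenewold} and Moyal \cite{Moyal}, replaces operators by functions and their composition by a star product. It developed into the program of deformation quantization \cite{Bayen}, and it was later extended to fields \cite{Dito}, \cite{Compean}. In this formulation a state is described by its Wigner function, which need not be positive. The tomographic representation \cite{Vogel}, \cite{Mancini} works instead with the probability distributions of the quadratures $\mu\hat{q}+\nu\hat{p}$, called symplectic tomograms. Each pair $(\mu,\nu)$ is a reference frame in phase space and corresponds to a separate measurement.

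For quantum fields, tomograms were introduced by means of oscillator expansions in \cite{Rosa}, \cite{Thanh} (see also \cite{Ibort}, \cite{Yela}). Berra-Montiel and Cartas \cite{BC} derived them from the Wigner functional, for the local quadratures $\mu(x)\hat{\varphi}(x)+\nu(x)\hat{\varpi}(x)$. They expressed the density operator and the tomographic star product as formal functional integrals over all the frames $(\mu(x),\nu(x))$. The scheme has since been applied to loop quantum cosmology \cite{BM}, and an operator algebraic version of the Radon transform has been given in \cite{Radon}. The reconstruction of field states by coupling to probes has been studied in \cite{Tian}, \cite{MN}, again with an infinite family of measurements.

For finitely many degrees of freedom, infinitely many frames are indeed required. A dense set of quadrature angles determines the state of one mode \cite{KLP}, and under a photon number cutoff the number of angles needed grows with the cutoff \cite{Sych}. Kiukas and Schultz \cite{KS} proved that, for any finite number of modes, no finite family of measurements of commuting quadratures determines all states. The counterexamples in their proof can be taken with finite mean energy. Recently, Fang and Hou \cite{FH} showed that finitely many quadratures of one mode do not even determine all pure states.

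The aim of this paper is to show that for a quantum field one frame is enough. We construct frames $(\mu,\nu)=(\theta,1)$, one of them given by a locally integrable function, whose tomogram determines every state in which the occupation of high momentum modes decays as some power. This covers all states of finite mean energy, as well as states outside Fock space, without any assumption of purity or Gaussianity. The integral over all frames in \cite{BC} is thereby replaced by a convergent sequence of averages with respect to one probability measure. We also find how irregular the frame has to be. For
\begin{equation}\label{lacunary}
\fl \theta(x)=\sum_{j\geq1}b_{j}\sqrt{k_{j}}\cos(k_{j}x_{1}),\qquad k_{j}=2^{2^{j}},\qquad b_{j}\geq0,\qquad \sum_{j}b_{j}^{2}<\infty,
\end{equation}
the tomogram determines all states of finite energy if and only if
\begin{equation}\label{criterion}
\sum_{j\geq1}2^{j/2}\,b_{j}=\infty,
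\end{equation}
and the same condition decides whether the star product closes on the symbols of this frame.

The mechanism is related to heterodyne detection and to other schemes in which a single apparatus determines a state with the help of an auxiliary system \cite{AK}, \cite{ABN}. It also resembles the use of a spatial carrier in holography and in array detection \cite{LU}, \cite{Harms}. Those methods rely on a reference in a known state. Here the reference is supplied by the short wavelength modes of the unknown state itself, which are only approximately empty and may be entangled with the rest of the field. The main task is to control the resulting error against the amplification of the vacuum noise.

In section 2 we recall the Weyl calculus for fields and derive a continuity estimate for the characteristic functional. In section 3 we define the tomogram as a measure, invert it in a single frame, determine the regularity threshold and obtain the star product. Section 4 contains some concluding remarks.

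\section{Deformation quantization of fields and the characteristic functional}

In this section we fix the notation and the class of states to be reconstructed. We work with the Fourier transform of the Wigner functional, since it requires no Lebesgue measure on a space of fields. For the standard facts on Weyl operators and Fock space we refer to \cite{BR}, \cite{Folland}.

Let us consider a real scalar field on $\R^{d}$, $d\geq1$, at time zero, with $[\hat{\varphi}(x),\hat{\varpi}(y)]=i\delta(x-y)$. We fix a mass $m>0$ and put $\omega=(m^{2}-\Delta)^{1/2}$. The real and complex Schwartz spaces are denoted by $\Sw$ and $\SC$, with norms $|u|_{p}=\max_{|\gamma|\leq p}\sup_{x}\langle x\rangle^{p}|\partial^{\gamma}u(x)|$, where $\langle x\rangle=(1+|x|^{2})^{1/2}$. The scalar product of $\hh=L^{2}(\R^{d})$ is antilinear in its first argument. For an integer $s\geq0$, $\hh_{s}$ is the weighted space with norm $\|z\|_{s}=\|\langle x\rangle^{s}z\|$. To $f,g\in\Sw$ we associate
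\begin{equation}\label{z}
\fl z=\omega^{-1/2}f+i\omega^{1/2}g\in\SC,\qquad \hat{\Phi}(z)=\hat{\varphi}(f)+\hat{\varpi}(g),\qquad \hat{U}(z)=e^{i\hat{\Phi}(z)},
\end{equation}
so that the commutation relations take the Weyl form
\begin{equation}\label{weyl}
\hat{U}(z)\hat{U}(z')=e^{-\frac{i}{2}\im\langle z,z'\rangle}\,\hat{U}(z+z').
\end{equation}
A state $\rho$ on the algebra generated by these operators is specified by its characteristic functional, or equivalently by the normally ordered one \cite{CG},
\begin{equation}
G_{\rho}(z)=\langle\Omega,\hat{U}(z)\Omega\rangle,\qquad N_{\rho}(z)=e^{\|z\|^{2}/4}\,G_{\rho}(z).
\end{equation}
Here $\Omega$ is the cyclic vector of the Gelfand--Naimark--Segal representation of $\rho$. For the Fock vacuum, $N_{\rho}=1$.

We call $\rho$ \emph{admissible} if the self-adjoint generators $\hat{\Phi}(z)$ exist in this representation, $\Omega$ belongs to their domains, and the annihilation operators $\hat{a}(z)=(\hat{\Phi}(z)+i\hat{\Phi}(iz))/\sqrt{2}$ satisfy
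\begin{equation}\label{admissible}
\|\hat{a}(z)\Omega\|\leq A\,\|\omega^{-\kappa}z\|_{s},\qquad z\in\SC,
\end{equation}
for some $A$, $s$ and $\kappa>0$, which may depend on the state. The square of the left-hand side is the mean occupation of the mode $z$, so this is a condition on the two-point function alone.

Let us give three examples, all with $\kappa=1/2$. First, let $\hat{H}=d\Gamma(\omega)$ be the free Hamiltonian on the Fock space $\mathcal{F}(\hh)$. The second quantization of $|z\rangle\langle z|\leq\|\omega^{-1/2}z\|^{2}\omega$ is $\hat{a}^{\dagger}(z)\hat{a}(z)\leq\|\omega^{-1/2}z\|^{2}\hat{H}$. Hence every density operator of finite energy is admissible, with $A^{2}=\tr\{\hat{\rho}\hat{H}\}$ and $s=0$. Second, the free thermal state at inverse temperature $\beta$ has occupation $\langle z,(e^{\beta\omega}-1)^{-1}z\rangle\leq\beta^{-1}\|\omega^{-1/2}z\|^{2}$.

Third, take the vacuum of any Wightman scalar field with a mass gap, free or not, and suppose that $\hat{\varphi}$ and $\hat{\varpi}=\partial_{t}\hat{\varphi}$ exist at time zero, are defined on the vacuum and satisfy (\ref{weyl}). The K\"all\'en--Lehmann measure $\varrho$ of the truncated two-point function \cite{RS} is then a probability measure, supported away from zero and with a finite first moment. With $c=\langle\hat{\varphi}\rangle$ and $\omega_{M}=(M^{2}-\Delta)^{1/2}$, the identity $2\|\hat{a}(z)\Omega\|^{2}=\|\hat{\Phi}(z)\Omega\|^{2}+\|\hat{\Phi}(iz)\Omega\|^{2}-\|z\|^{2}$ gives
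\begin{equation}
\|\hat{a}(z)\Omega\|^{2}=\frac{mc^{2}}{2}\left|\int dx\,z\right|^{2}+\int d\varrho(M)\left\langle z,\frac{(\omega-\omega_{M})^{2}}{4\omega\omega_{M}}\,z\right\rangle .
\end{equation}
Since $(\omega-\omega_{M})^{2}/\omega_{M}\leq(M-m)^{2}/M$ and $\int z=m^{1/2}\int\omega^{-1/2}z$, condition (\ref{admissible}) holds for any $s>d/2$.

We now show that $N_{\rho}$ is insensitive to high momentum changes of its argument. For $z,h\in\SC$ put $X_{+}(h)=\langle\Omega,\hat{U}(z)\hat{\Phi}(h)\Omega\rangle$ and $X_{-}(h)=\langle\hat{\Phi}(h)\Omega,\hat{U}(z)\Omega\rangle$. By (\ref{weyl}), $\hat{U}(z+th)$ is a phase times $\hat{U}(z)\hat{U}(th)$, and also a phase times $\hat{U}(th)\hat{U}(z)$. Differentiating both expressions at $t=0$, we obtain for the derivative along $h$
\begin{equation}
\fl \partial_{h}G_{\rho}(z)=iX_{+}(h)+\frac{i}{2}\im\langle z,h\rangle G_{\rho}(z)=iX_{-}(h)-\frac{i}{2}\im\langle z,h\rangle G_{\rho}(z).
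\end{equation}
It follows that $X_{+}(h)+X_{-}(h)=-2i\partial_{h}G_{\rho}(z)$ and, replacing $h$ by $ih$, that $X_{-}(ih)-X_{+}(ih)=\re\langle z,h\rangle G_{\rho}(z)$. These two relations combine into
\begin{equation}
\fl \partial_{h}N_{\rho}(z)=\frac{i}{\sqrt{2}}\,e^{\|z\|^{2}/4}\left(\langle\Omega,\hat{U}(z)\hat{a}(h)\Omega\rangle+\langle\hat{a}(h)\Omega,\hat{U}(z)\Omega\rangle\right).
\end{equation}
Integrating along the segment from $z$ to $z+h$ and using (\ref{admissible}), we arrive at
\begin{equation}\label{lipschitz}
\fl |N_{\rho}(z+h)-N_{\rho}(z)|\leq\sqrt{2}\,A\,\|\omega^{-\kappa}h\|_{s}\,\exp\left\{\frac{1}{4}\max\left(\|z\|^{2},\|z+h\|^{2}\right)\right\}.
\end{equation}
The operator $\omega^{-\kappa}$ is bounded on $\hh_{s}$, because its symbol has bounded derivatives of all orders. Therefore $N_{\rho}$ and $G_{\rho}$ extend continuously to $\hh_{s}$, and (\ref{lipschitz}) holds for all $z,h\in\hh_{s}$.

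To close the section, we recall how operators and their products are recovered from $G_{T}(z)=\tr\{\hat{T}\hat{U}(z)\}$, where $\hat{T}$ is of trace class on Fock space. Let $V\subset\hh$ be a subspace of complex dimension $n$, with orthogonal projection $Q_{V}$. On $\mathcal{F}(V)$ the Weyl map
\begin{equation}\label{weylmap}
W_{V}(G)=\int_{V}\frac{d\zeta}{(2\pi)^{n}}\,G(\zeta)\,\hat{U}(-\zeta)
\end{equation}
is the inverse of $\hat{T}\mapsto G_{T}$. It extends to a unitary map from $L^{2}(V,d\zeta/(2\pi)^{n})$ onto the Hilbert--Schmidt operators, and it sends Schwartz functions continuously to operators with Schwartz kernel \cite{Folland}.

Let $V_{n}\subset\SC$ be spanned by the first $n$ Hermite functions, and let $\hat{\Pi}$ denote the vacuum projector of whichever Fock factor it acts on. The operator $\hat{T}^{[n]}=W_{V_{n}}(G_{T})\otimes\hat{\Pi}$ is obtained from $\hat{T}$ by tracing out the modes orthogonal to $V_{n}$ and resetting them to the vacuum. These maps are contractions in trace norm, and they eventually fix each operator supported on some $\mathcal{F}(V_{n'})$. As such operators are dense,
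\begin{equation}\label{operator}
\hat{T}=\lim_{n\to\infty}W_{V_{n}}(G_{T})\otimes\hat{\Pi}
\end{equation}
in trace norm. Consequently $\hat{T}_{1}^{[n]}\hat{T}_{2}^{[n]}\to\hat{T}_{1}\hat{T}_{2}$ in trace norm. Evaluating the characteristic functional of $\hat{T}_{1}^{[n]}\hat{T}_{2}^{[n]}$ at $Q_{V_{n}}z$ by means of (\ref{weyl}) and (\ref{weylmap}), we find the Moyal product in the form
\begin{equation}\label{moyal}
\fl G_{T_{1}T_{2}}(z)=\lim_{n\to\infty}\int_{V_{n}}\frac{d\zeta}{(2\pi)^{n}}\,e^{\frac{i}{2}\im\langle z,\zeta\rangle}\,G_{T_{1}}(\zeta)\,G_{T_{2}}(Q_{V_{n}}z-\zeta),\qquad z\in\hh .
\end{equation}
Each integral converges absolutely, since both factors are square integrable.

\section{The tomographic representation in a single frame}

In this section we first define the tomogram of a frame as a probability measure. We then reconstruct the state from one such measure, show that this fails for more regular frames, and derive the corresponding star product.

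\subsection{The symplectic tomogram}

Following \cite{BC}, let us consider the quadrature $\hat{\chi}(x)=\mu(x)\hat{\varphi}(x)+\nu(x)\hat{\varpi}(x)$. After smearing with $\lambda\in\Sw$ it becomes $\hat{\Phi}(Z(\lambda))$, where
\begin{equation}
Z(\lambda)=\omega^{-1/2}(\mu\lambda)+i\omega^{1/2}(\nu\lambda).
\end{equation}
By a \emph{frame} we mean a nonzero pair $(\mu,\nu)$ of real tempered distributions such that $Z$ is continuous from $\Sw$ into every $\hh_{s}$ and
\begin{equation}\label{isotropic}
\im\langle Z(\lambda),Z(\lambda')\rangle=0,\qquad \lambda,\lambda'\in\Sw .
\end{equation}
The last condition says that the smeared quadratures commute. Both requirements hold when $\mu$ and $\nu$ are smooth with polynomially bounded derivatives, in which case we speak of a smooth frame.

Let $\rho$ be admissible. Its positivity means that the matrices with entries $G_{\rho}(z_{l'}-z_{l})e^{\frac{i}{2}\im\langle z_{l},z_{l'}\rangle}$ are positive semidefinite, and by continuity this remains true for $z_{l}\in\hh_{s}$. By (\ref{isotropic}), $\lambda\mapsto G_{\rho}(Z(\lambda))$ is then a continuous, normalized, positive definite functional on $\Sw$. According to the Bochner--Minlos theorem \cite{GV}, every such functional is the Fourier transform of a unique probability measure on $\Sw'$. We thus obtain a measure $w_{\rho}$ with
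\begin{equation}\label{tomogram}
\tilde{w}_{\rho}(\lambda):=\int_{\Sw'}dw_{\rho}(\chi)\,e^{i\chi(\lambda)}=G_{\rho}(Z(\lambda)).
\end{equation}
This is the usual construction of the distribution of a time zero field \cite{Araki}, applied to $\hat{\chi}$. The measure $w_{\rho}$ is the symplectic tomogram in the frame $(\mu,\nu)$, written as $w[\chi,\mu,\nu]\mathcal{D}\chi$ in \cite{BC}. For the Fock vacuum $\tilde{w}_{\rm vac}(\lambda)=e^{-\|Z(\lambda)\|^{2}/4}$, so that
\begin{equation}\label{ratio}
N_{\rho}(Z(\lambda))=\tilde{w}_{\rho}(\lambda)/\tilde{w}_{\rm vac}(\lambda).
\end{equation}

We shall use frames which are periodic in the coordinate $x_{1}$. For $v=\sum_{l\in\mathbb{Z}}c_{l}e^{ilx_{1}}$, let $\|v\|_{H^{t}}^{2}=\sum_{l}\langle l\rangle^{2t}|c_{l}|^{2}$ be the periodic Sobolev norm. For every real $t$ and every $s$ there are $C$ and $p$ such that
\begin{equation}\label{multiplier}
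\|\omega^{t}(uv)\|_{s}\leq C\,|u|_{p}\,\|v\|_{H^{t}},\qquad u\in\Sw .
\end{equation}
To see this, note that the Fourier transform of $uv$ is $\sum_{l}c_{l}\tilde{u}(\xi-le_{1})$, where $\tilde{u}$ is that of $u$. Every derivative of $\omega(\xi)^{t}$ is bounded by a constant times $\langle\xi\rangle^{t}$, and $\langle\xi\rangle^{t}\leq C\langle l\rangle^{t}\langle\xi-le_{1}\rangle^{|t|}$. Hence the derivatives of order at most $s$ of the Fourier transform of $\omega^{t}(uv)$ are bounded by $C|u|_{p}\sum_{l}\langle l\rangle^{t}|c_{l}|\langle\xi-le_{1}\rangle^{-d-1}$. Since $\sum_{l}\langle\xi-le_{1}\rangle^{-d-1}$ is bounded in $\xi$, the Cauchy--Schwarz inequality bounds the square of this expression by $C|u|_{p}^{2}\sum_{l}\langle l\rangle^{2t}|c_{l}|^{2}\langle\xi-le_{1}\rangle^{-d-1}$. Integration over $\xi$ gives (\ref{multiplier}).

In particular, $(\theta,1)$ is a frame for every real periodic $\theta\in H^{-1/2}$. Indeed, (\ref{isotropic}) is evident for trigonometric polynomials, and it passes to the limit by (\ref{multiplier}).

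\subsection{The reconstruction formula}

The idea is to test $\hat{\chi}=\theta\hat{\varphi}+\hat{\varpi}$ with a rapidly oscillating function which beats against $\theta$. The beat measures a slowly varying mode of $\hat{\varphi}$, while all the other terms involve only high momenta.

Let $k_{j}=2^{2^{j}}$. We call a real periodic $\theta\in H^{-1/2}$ \emph{resonant} if there are real trigonometric polynomials $v_{j}$, $j\geq1$, some of which may vanish, with the following properties. Writing $\theta v_{j}=b_{j}+r_{j}$, where the constant $b_{j}$ is the mean value of $\theta v_{j}$,
\begin{enumerate}
\item[(i)] $v_{j}$ and $r_{j}$ contain only frequencies $|l|\geq k_{j}/2$;
\item[(ii)] $\|v_{j}\|_{H^{1/2}}$ and $\|r_{j}\|_{H^{-1/2}}$ are bounded in $j$;
\item[(iii)] $b_{j}\geq0$ and $\sum_{j}2^{j/2}b_{j}=\infty$.
\end{enumerate}

The series (\ref{lacunary}) is resonant whenever (\ref{criterion}) holds. To check this, take $v_{j}=2k_{j}^{-1/2}\cos(k_{j}x_{1})$. The $j$th term of the series contributes $b_{j}+b_{j}\cos(2k_{j}x_{1})$ to $\theta v_{j}$. In the other terms the frequencies $\pm k_{n}$ are shifted by $\pm k_{j}$, and $|k_{n}\pm k_{j}|\geq\frac{3}{4}\max(k_{n},k_{j})$ for $n\neq j$. This proves (i), and it bounds $\|r_{j}\|_{H^{-1/2}}$ by a constant times $\|\theta\|_{H^{-1/2}}$, which gives (ii).

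That series is a distribution, but there are also resonant functions. Choose integers $j_{n}\geq2n$ so that $q_{n}=k_{j_{n}}$ and $K_{n}=2^{q_{n}}$ satisfy $q_{n+1}\geq2q_{n}K_{n}$, and put
\begin{eqnarray}
\theta=\sum_{n\geq1}2^{-n}\tau_{n},\qquad \tau_{n}=\sum_{0<|l|<K_{n}}\left(1-\frac{|l|}{K_{n}}\right)e^{ilq_{n}x_{1}},\label{fejer}\\
\sigma_{n}=\frac{1}{q_{n}}\sum_{0<|l|<K_{n}}\frac{e^{ilq_{n}x_{1}}}{|l|}.
\end{eqnarray}
We use the normalized measure on a period. Since $1+\tau_{n}$ is a rescaled Fej\'er kernel \cite{Katz}, $\|\tau_{n}\|_{L^{1}}\leq2$, and $\theta$ is locally integrable. The harmonic sum $\sum_{0<l<K_{n}}1/l$ lies between $q_{n}\ln2$ and $1+q_{n}\ln2$, and $q_{n}\geq16$. Therefore $\|\tau_{n}\|_{H^{-1/2}}^{2}\leq2$, so that $\theta\in H^{-1/2}$. For the same reason $\|\sigma_{n}\|_{H^{1/2}}^{2}\leq3$, the Fourier coefficients of $\sigma_{n}$ sum to at most $2$, and the mean of $\tau_{n}\sigma_{n}$ is at least $2\ln2-2/q_{n}\geq1$. We also have $\|\sigma_{n}\|_{L^{2}}\leq2/q_{n}$.

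Take $v_{j_{n}}=\sigma_{n}$, and $v_{j}=0$ for all other $j$. In a product $\tau_{n'}\sigma_{n}$ with $n'\neq n$, every frequency of the factor with the larger index keeps at least half of its modulus. Thus no frequency of modulus below $q_{n}/2$ appears. For $n'>n$ the same observation gives $\|\tau_{n'}\sigma_{n}\|_{H^{-1/2}}\leq2\sqrt{2}\,\|\tau_{n'}\|_{H^{-1/2}}\leq4$, while for $n'<n$ we have $\|\tau_{n'}\sigma_{n}\|_{L^{2}}\leq2K_{n'}\cdot2/q_{n}\leq1$. Lastly, $\tau_{n}\sigma_{n}$ has frequencies $lq_{n}$ with $|l|<2K_{n}$, and its coefficients are bounded by $\|\tau_{n}\|_{L^{1}}\|\sigma_{n}\|_{L^{\infty}}\leq4$. The squared $H^{-1/2}$ norm of its nonconstant part is then at most $32(1+\ln(2K_{n}))/q_{n}\leq32$. This proves (i) and (ii), and (iii) follows from $b_{j_{n}}\geq2^{-n}$.

Let us now fix any resonant $\theta$ and a state satisfying (\ref{admissible}). For $u\in\Sw$,
\begin{equation}\label{beat}
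Z(uv_{j})=b_{j}\,\omega^{-1/2}u+h_{j},\qquad h_{j}=\omega^{-1/2}(ur_{j})+i\omega^{1/2}(uv_{j}).
\end{equation}
By (i) and (ii), $\|v_{j}\|_{H^{1/2-\kappa}}+\|r_{j}\|_{H^{-1/2-\kappa}}\leq Ck_{j}^{-\kappa}$. Thus (\ref{multiplier}) provides $C_{0}$ and $p$, independent of $u$, $j$ and $A$, such that
\begin{equation}\label{remainder}
\|h_{j}\|\leq C_{0}|u|_{p},\qquad \|\omega^{-\kappa}h_{j}\|_{s}\leq C_{0}|u|_{p}\,k_{j}^{-\kappa}.
\end{equation}
Dividing (\ref{beat}) by $b_{j}$ would isolate the mode $u$, but the exponential in (\ref{lipschitz}) could then outweigh the gain $k_{j}^{-\kappa}$. For this reason we distribute the signal over many scales. Given a finite set $I$ of indices with $B_{I}:=\sum_{j\in I}2^{j/2}b_{j}>0$, define
\begin{equation}
\Lambda_{I}[u]=\frac{u}{B_{I}}\sum_{j\in I}2^{j/2}v_{j},\qquad \epsilon=\frac{C_{0}|u|_{p}}{B_{I}}.
\end{equation}
For $g\in\Sw$, equation (\ref{beat}) yields
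\begin{equation}\label{split}
Z(g+\Lambda_{I}[u])=y+\sum_{j\in I}\frac{2^{j/2}}{B_{I}}\,h_{j},\qquad y=Z(g)+\omega^{-1/2}u .
\end{equation}

We add the terms of this sum to $y$ one at a time, in increasing order of $j$. Since $\sum_{n\leq j}2^{n/2}\leq4\cdot2^{j/2}$, the vectors before and after the step $j$ have norm at most $\|y\|+4\epsilon2^{j/2}$. The exponential in (\ref{lipschitz}) for this step is therefore at most
\begin{equation}
\exp\left\{\|y\|^{2}/2+8\epsilon^{2}2^{j}\right\}\leq e^{\|y\|^{2}/2}\,k_{j}^{12\epsilon^{2}}.
\end{equation}
If $\epsilon^{2}\leq\kappa/48$, then by (\ref{lipschitz}) and (\ref{remainder}) this step changes $N_{\rho}$ by at most $\sqrt{2}A\epsilon\,e^{\|y\|^{2}/2}\,2^{j/2}k_{j}^{-3\kappa/4}$. Summing over $j\in I$ and using (\ref{ratio}), we obtain, whenever $\epsilon^{2}\leq\kappa/48$,
\begin{equation}\label{key}
\left|\frac{\tilde{w}_{\rho}(g+\Lambda_{I}[u])}{\tilde{w}_{\rm vac}(g+\Lambda_{I}[u])}-N_{\rho}(y)\right|\leq C_{\kappa}\,A\,\epsilon\,e^{\|y\|^{2}/2}\,k_{\min I}^{-\kappa/2},
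\end{equation}
where $C_{\kappa}=\sqrt{2}\sum_{j}2^{j/2}k_{j}^{-\kappa/4}<\infty$.

It remains to reach an arbitrary $z=\omega^{-1/2}f+i\omega^{1/2}g\in\SC$. Let $\theta_{n}$ be the $n$th partial sum of the Fourier series of $\theta$, and put
\begin{equation}\label{lambdan}
u_{n}=f-\theta_{n}g,\qquad \lambda_{n}[z]=g+\Lambda_{I_{n}}[u_{n}].
\end{equation}
Here $I_{n}$ is the shortest interval $\{1,\ldots,J\}$ with $B_{I_{n}}\geq n(1+|u_{n}|_{n})$, which exists by (iii). The test functions $\lambda_{n}[z]\in\Sw$ do not depend on the state, nor on $A$, $s$ and $\kappa$. The vectors $y_{n}=Z(g)+\omega^{-1/2}u_{n}$ satisfy $y_{n}-z=\omega^{-1/2}((\theta-\theta_{n})g)$. By (\ref{multiplier}) they converge to $z$ in $\hh_{s}$, and (\ref{lipschitz}) controls $N_{\rho}(y_{n})-N_{\rho}(z)$. Moreover $\epsilon\leq C_{0}/n$ for $n\geq p$, so that (\ref{key}) applies to $y_{n}$ for all large $n$. We conclude that
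\begin{equation}\label{inversion}
G_{\rho}(z)=\lim_{n\to\infty}\int_{\Sw'}dw_{\rho}(\chi)\,\mathcal{K}_{n}(z,\chi),
\end{equation}
with the kernel
\begin{equation}\label{kernel}
\mathcal{K}_{n}(z,\chi)=\exp\left\{i\chi(\lambda_{n}[z])+\frac{1}{4}\|Z(\lambda_{n}[z])\|^{2}-\frac{1}{4}\|z\|^{2}\right\}.
\end{equation}
For large $n$ the error is at most $CA(n^{-1}+\|\theta-\theta_{n}\|_{H^{-1/2}})$, where $C$ depends on the state only through $s$ and $\kappa$. We have thus proved our main result.

\medskip\noindent
(A) \emph{Let $\theta$ be resonant, for instance the function (\ref{fejer}), or the series (\ref{lacunary}) subject to (\ref{criterion}). Then every admissible state is recovered by (\ref{inversion}) from its tomogram in the single frame $(\theta,1)$. In particular, two admissible states with the same tomogram in this frame are equal.}
\medskip

For a state of finite energy, inserting (\ref{inversion}) into (\ref{operator}) gives the density operator itself as a limit in trace norm.

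The estimate (\ref{key}) also controls statistical errors. Take (\ref{lacunary}) with $b_{j}=j2^{-j/2}$, and fix $y=Z(g)+\omega^{-1/2}u$. As we have just seen, such vectors are dense in every $\hh_{s}$. For $I=\{j\}$ and $\lambda=g+\Lambda_{I}[u]$ we have $\epsilon=O(1/j)$, and hence $1/\tilde{w}_{\rm vac}(\lambda)=k_{j}^{o(1)}$. The average of $e^{i\chi(\lambda)}/\tilde{w}_{\rm vac}(\lambda)$ over $M$ independent outcomes then estimates $N_{\rho}(y)$ with root mean square error at most $k_{j}^{o(1)}M^{-1/2}+O(k_{j}^{-\kappa/2})$. The least $j$ with $k_{j}\geq M^{1/\kappa}$ satisfies $k_{j}\leq M^{2/\kappa}$ for large $M$. With this choice the error is at most $M^{-1/2+o(1)}$, uniformly over the states with given $A$, $s$ and $\kappa$.

\subsection{The regularity threshold}

Some condition on the states is unavoidable, because in any frame the coherent state obtained by applying $\hat{U}(Z(\lambda))$ to the vacuum has the tomogram of the vacuum. We now show that the irregularity of the frame is unavoidable as well. As in the finite-dimensional argument of \cite{KS}, we look for an operator whose characteristic functional vanishes on the measured subspaces. The new difficulty is to keep its energy finite when these subspaces may contain no nonzero vector of finite energy.

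Let $P_{1}$ and $P_{n}$, $n\geq2$, be the spectral projections of $\omega$ for the intervals $[0,k_{1}]$ and $(k_{n-1},k_{n}]$, and put
\begin{equation}\label{lognorm}
[y]=\sum_{n\geq1}2^{n/2}\|P_{n}y\|,\qquad y\in\hh .
\end{equation}
We call a frame \emph{tame} if $0<[Z(\lambda)]<\infty$ for some $\lambda\in\Sw$. Since $[y]<\infty$ whenever $(\ln(2+\omega))^{\delta}y\in\hh$ for some $\delta>1/2$, all smooth frames are tame. So is every frame $(\theta,1)$ with $\theta$ square integrable on some nonempty open set.

We denote by $\mathcal{E}$ the Banach space of operators
\begin{equation}\label{E}
\hat{T}=(1+\hat{H})^{-1/2}\,\hat{Y}\,(1+\hat{H})^{-1/2},\qquad \|\hat{T}\|_{\mathcal{E}}=\|\hat{Y}\|_{\rm tr},
\end{equation}
with $\hat{Y}$ of trace class. Splitting $\hat{Y}$ into its positive and negative parts shows that each self-adjoint element of $\mathcal{E}$ is a difference of two positive operators of finite energy. Thus $\mathcal{E}$ is the linear span of the density operators of finite energy.

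Consider finitely many tame frames, labelled by $\alpha=1,\ldots,\ell$, and choose in each one a vector $y_{\alpha}=Z_{\alpha}(\lambda_{\alpha})$ with $0<[y_{\alpha}]<\infty$. Let $E_{n}$ be the complex span of $P_{n}y_{1},\ldots,P_{n}y_{\ell}$. These spaces are mutually orthogonal and have dimension at most $\ell$. Take a smooth function $\eta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and define on $\mathcal{F}(E_{n})$
\begin{equation}
\hat{T}_{n}=W_{E_{n}}\left(\eta(\|\zeta\|/R_{n})\,e^{-\|\zeta\|^{2}/4}\right),\qquad R_{n}=4\cdot2^{n/2},
\end{equation}
with $\hat{T}_{n}=1$ if $E_{n}=\{0\}$. The characteristic function of $\hat{\Pi}-\hat{T}_{n}$ is $(1-\eta(\|\zeta\|/R_{n}))e^{-\|\zeta\|^{2}/4}$. Each of its Schwartz norms is at most $Ce^{-R_{n}^{2}/8}\leq Ck_{n}^{-2}$, with $C$ independent of $n$. By the continuity of (\ref{weylmap}) on Schwartz functions, the matrix elements of $\hat{\Pi}-\hat{T}_{n}$ in the number basis are $O(k_{n}^{-2})$ even after multiplication by any fixed polynomial in the indices. If $\hat{\mathcal{N}}_{n}$ is the number operator of $\mathcal{F}(E_{n})$ and $\hat{D}_{n}=(1+k_{n}\hat{\mathcal{N}}_{n})^{1/2}$, it follows that
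\begin{equation}\label{factor}
\|\hat{D}_{n}(\hat{T}_{n}-\hat{\Pi})\hat{D}_{n}\|_{\rm tr}\leq\frac{C}{k_{n}},\qquad \|\hat{D}_{n}\hat{T}_{n}\hat{D}_{n}\|_{\rm tr}\leq1+\frac{C}{k_{n}}.
\end{equation}

Let $\hat{T}^{(J)}=\hat{T}_{1}\otimes\cdots\otimes\hat{T}_{J}\otimes\hat{\Pi}$, where the last factor acts on all the remaining modes. Since $\omega\leq\sum_{n}k_{n}P_{n}$, on $\mathcal{F}(E_{1}\oplus\cdots\oplus E_{J})$ we have the inequalities of quadratic forms $1+\hat{H}\leq1+\sum_{n\leq J}k_{n}\hat{\mathcal{N}}_{n}\leq\prod_{n\leq J}\hat{D}_{n}^{2}$. Together with (\ref{factor}), they give
\begin{equation}
\|\hat{T}^{(J)}-\hat{T}^{(J-1)}\|_{\mathcal{E}}\leq\frac{C}{k_{J}}\prod_{n<J}\left(1+\frac{C}{k_{n}}\right).
\end{equation}
The right-hand side is summable, so $\hat{T}^{(J)}$ converges in $\mathcal{E}$ to an operator $\hat{T}$ with
\begin{equation}
G_{T}(z)=e^{-\|z\|^{2}/4}\prod_{n\geq1}\eta(\|Q_{E_{n}}z\|/R_{n}),\qquad G_{T}(0)=1 .
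\end{equation}
Wherever $G_{T}(z)\neq0$ we have $\|Q_{E_{n}}z\|\leq2R_{n}$ for all $n$, and consequently
\begin{equation}\label{slab}
|\langle y_{\alpha},z\rangle|\leq\sum_{n}\|P_{n}y_{\alpha}\|\,\|Q_{E_{n}}z\|\leq8[y_{\alpha}],\qquad \alpha=1,\ldots,\ell .
\end{equation}

A real vector space is not a finite union of proper subspaces. After a rescaling, we can therefore find $y\in\SC$ with $|\im\langle y_{\alpha},y\rangle|>8[y_{\alpha}]$ for every $\alpha$. Conjugation by $\hat{U}(y)$ adds to $\hat{H}$ a smeared field and a constant, both bounded as forms by a multiple of $1+\hat{H}$. Hence $\hat{X}=\hat{T}\hat{U}(y)$ belongs to $\mathcal{E}$, and it is not zero. By (\ref{weyl}), $|G_{X}(z)|=|G_{T}(y+z)|$. If $z=Z_{\alpha}(\lambda)$, then $\im\langle y_{\alpha},z\rangle=0$ by (\ref{isotropic}), so $y+z$ violates (\ref{slab}) and $G_{X}(z)=0$.

The same holds for $\hat{X}^{\dagger}$, as $G_{X^{\dagger}}(z)=\overline{G_{X}(-z)}$. At least one of the self-adjoint operators $\hat{X}+\hat{X}^{\dagger}$ and $i(\hat{X}-\hat{X}^{\dagger})$ is nonzero, and both are traceless, as is seen by taking $\lambda=0$. A nonzero one is then a positive multiple of a difference of two density operators of finite energy. In view of (\ref{tomogram}), we have proved the following.

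\medskip\noindent
(B) \emph{For every finite family of tame frames, and in particular of smooth frames, there are two different density operators of finite energy whose tomograms agree in all the frames of the family.}
\medskip

Let us apply this to (\ref{lacunary}). For $0\neq\lambda\in\Sw$, the vectors $\psi_{j}=\sqrt{k_{j}}\,\omega^{-1/2}(\lambda\cos(k_{j}x_{1}))$ satisfy $\|\psi_{j}\|\leq C$ and $\|\omega\psi_{j}\|\leq Ck_{j}$, by (\ref{multiplier}). For $n\geq j+2$ the second bound gives $\|P_{n}\psi_{j}\|\leq Ck_{j}/k_{n-1}\leq Ck_{n-1}^{-1/2}$. Using the first bound for $n\leq j+1$, we get $[\psi_{j}]\leq C2^{j/2}$, and so
\begin{equation}
0<[Z(\lambda)]\leq[\omega^{1/2}\lambda]+C\sum_{j}2^{j/2}b_{j}.
\end{equation}
The frame is therefore tame when (\ref{criterion}) fails. Combining (A) and (B), we obtain an exact criterion, similar in form to the Denjoy--Carleman condition for quasi-analyticity \cite{Katz}.

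\medskip\noindent
(C) \emph{For $\theta$ as in (\ref{lacunary}), the tomogram in the frame $(\theta,1)$ separates the states of finite energy if and only if $\sum_{j}2^{j/2}b_{j}=\infty$. In that case it separates all admissible states.}
\medskip

For example, $b_{j}=2^{-j/2}j^{-1}$ gives a complete frame, while $b_{j}=2^{-j/2}j^{-2}$ does not.

Smooth frames become sufficient if more is assumed of the state. To show this we use the analyticity argument familiar from the Reeh--Schlieder theorem \cite{ReehS}. Suppose that $\tr\{\hat{\rho}\,e^{4\beta\hat{H}}\}<\infty$ for some $\beta>0$, so that $\hat{\rho}=e^{-2\beta\hat{H}}\hat{Y}e^{-2\beta\hat{H}}$ with $\hat{Y}$ of trace class. Since $\hat{H}\geq mn$ on the $n$-particle space and $n^{q}e^{-2\beta mn}\leq q!\,(2\beta m)^{-q}$, we have
\begin{equation}
\|\hat{a}(z_{1})\cdots\hat{a}(z_{q})e^{-\beta\hat{H}}\|\leq\sqrt{q!}\,(2\beta m)^{-q/2}\|z_{1}\|\cdots\|z_{q}\| .
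\end{equation}
Thus the power series $\hat{L}(y)=e^{i\hat{a}(y)/\sqrt{2}}e^{-\beta\hat{H}}$ defines a norm continuous function of $y\in\hh$. Normal ordering of $\hat{U}(z)$ and the relation $\hat{a}(z)e^{-\beta\hat{H}}=e^{-\beta\hat{H}}\hat{a}(e^{-\beta\omega}z)$ give
\begin{equation}\label{damped}
N_{\rho}(z)=\tr\{\hat{Y}\hat{L}(-y)^{\dagger}e^{-2\beta\hat{H}}\hat{L}(y)\},\qquad y=e^{-\beta\omega}z .
\end{equation}

Now let $\theta\neq0$ be real, smooth and compactly supported. The tomogram in the frame $(\theta,1)$ determines the continuous function of $y$ in (\ref{damped}) on the real subspace $e^{-\beta\omega}Z(\Sw)$, and this subspace is dense in $\hh$. Indeed, if $\re\langle y,e^{-\beta\omega}Z(\lambda)\rangle=0$ for all $\lambda$, then $\theta F_{1}+F_{2}=0$, where $F_{1}=\omega^{-1/2}e^{-\beta\omega}\re y$ and $F_{2}=\omega^{1/2}e^{-\beta\omega}\im y$. Both functions are real analytic, because their Fourier transforms decay exponentially in the $L^{2}$ sense. As $F_{2}$ vanishes outside the support of $\theta$, it vanishes everywhere. Then $F_{1}$ vanishes on the open set where $\theta\neq0$, and we get $y=0$. Applying this to two states with a common value of $\beta$, we reach the following conclusion.

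\medskip\noindent
(D) \emph{For every real $\theta\in C_{c}^{\infty}(\R^{d})$, $\theta\neq0$, the tomogram in the frame $(\theta,1)$ separates the density operators which have some finite exponential moment of the energy.}

\subsection{The star product}

The space $\mathcal{E}$ is an algebra closed under adjoints, since in the notation of (\ref{E}) the product $\hat{T}_{1}\hat{T}_{2}$ corresponds to $\hat{Y}_{1}(1+\hat{H})^{-1}\hat{Y}_{2}$. Given a frame, we define the tomographic symbol of $\hat{T}\in\mathcal{E}$ by extending (\ref{tomogram}) linearly. It is the unique complex measure $w_{T}$ on $\Sw'$ with $\tilde{w}_{T}(\lambda)=G_{T}(Z(\lambda))$, and it gives a meaning to the expression $\tr\{\hat{T}\,\delta[\chi-\hat{\chi}]\}$ of \cite{BC}. We say that the star product closes in this frame if
\begin{equation}\label{stardef}
w_{T_{1}}\star w_{T_{2}}:=w_{T_{1}T_{2}}
\end{equation}
depends only on the measures $w_{T_{1}}$ and $w_{T_{2}}$.

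This is clearly so if the map $\hat{T}\mapsto w_{T}$ is injective. Conversely, if $\hat{X}\neq0$ has a vanishing symbol, the symbol of $\hat{X}^{\dagger}\hat{X}$ has total mass $\tr\{\hat{X}^{\dagger}\hat{X}\}>0$, and (\ref{stardef}) is inconsistent. For a resonant frame, formula (\ref{inversion}) extends by linearity to $\mathcal{E}$, and the symbol map is injective by (\ref{operator}). For a tame frame it is not, by (B). Substituting (\ref{inversion}) into the Moyal product (\ref{moyal}), with $z=Z(\lambda)$, we obtain in a resonant frame
\begin{eqnarray}\label{star}
\fl \int_{\Sw'}d(w_{1}\star w_{2})(\chi)\,e^{i\chi(\lambda)}=\lim_{n\to\infty}\int_{V_{n}}\frac{d\zeta}{(2\pi)^{n}}\,e^{\frac{i}{2}\im\langle Z(\lambda),\zeta\rangle}\nonumber\\
\times\lim_{l\to\infty}\int dw_{1}(\chi')\,dw_{2}(\chi'')\,\mathcal{K}_{l}(\zeta,\chi')\,\mathcal{K}_{l}(Q_{V_{n}}Z(\lambda)-\zeta,\chi''),
\end{eqnarray}
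where $w_{1}$ and $w_{2}$ are the symbols of any two elements of $\mathcal{E}$, and the limits exist in the order shown. We summarize this as follows.

\medskip\noindent
(E) \emph{In a resonant frame the star product closes and is given by (\ref{star}). The symbols then form an associative algebra isomorphic to $\mathcal{E}$. For the frames (\ref{lacunary}), the star product closes if and only if (\ref{criterion}) holds.}
\medskip

The kernel obtained in \cite{BC} couples the symbols of three different frames and has to be integrated over two of them. In (\ref{star}) the two factors and their product belong to the same frame, so the noncommutative product is expressed entirely through the distributions of one commuting family of observables.

\section{Conclusions}

In this paper we have shown that the tomographic representation of a scalar quantum field can be built on a single reference frame. The tomogram was defined as a probability measure, and for resonant frames it was inverted by one explicit formula, valid for all states obeying (\ref{admissible}) regardless of the representation to which they belong. For lacunary frames we found the exact condition under which this is possible. We also proved that finitely many smooth frames fail on states of finite energy, although one smooth frame suffices under an exponential energy bound. Lastly, we obtained the star product of the symbols of a single frame. The contrast with quantum mechanics comes from the fact that every admissible state has infinitely many nearly empty modes.

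Exact reconstruction is an idealization, since it uses the outcome $\chi$ at arbitrarily short distances. The estimate (\ref{key}) quantifies the error made when finitely many scales are read, and the statistical rate derived from it applies to each fixed vector of a dense set. We have not obtained a rate in trace norm. Our argument also needs the field operators to exist, so it does not cover the non-regular polymer states that motivated \cite{BC}, \cite{BM}. It would be interesting to know whether a similar reduction holds in that setting, and for Hadamard states on curved spacetimes.

\end{document}
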